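\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\title{Diffeomorphism Groups are Generically $2$-generated near the Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed, connected manifold. We prove that the identity has a $\mathrm C^2$-neighborhood in which a generic pair of smooth diffeomorphisms generates a $\mathrm C^\infty$-dense subgroup of $\Diff_0(M)$. This is the analogue, for diffeomorphism groups, of Kuranishi's theorem on semi-simple Lie groups. In particular, $\Diff_0(M)$ is topologically generated by two elements for every $M$. We also prove that a generic pair with bi-Lipschitz constants close to one acts minimally.
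\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a closed, connected, smooth manifold of dimension $n\geq1$, and let $\Diff_0(M)$ be the identity component of its group of smooth diffeomorphisms. Unless another topology is named, we use the $\mathrm C^\infty$-topology. A subset \emph{topologically generates} $\Diff_0(M)$ if the subgroup it generates is dense. A property is \emph{generic} in an open set if it holds on a dense $G_\delta$ subset.

In a connected, semi-simple Lie group, a generic pair of elements close to the identity generates a dense subgroup. This goes back to Kuranishi~\cite{Kur}; see also~\cite{BG}. We prove the same statement for diffeomorphisms.

\begin{mainthm}\label{thm:main}
For every closed, connected manifold $M$, there is a $\mathrm C^2$-neighborhood $\cU$ of the identity in $\Diff_0(M)$ such that the pairs that topologically generate $\Diff_0(M)$ form a dense $G_\delta$ subset of $\cU\times\cU$.
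\end{mainthm}

Only the neighborhood is described in terms of two derivatives. Both the density of the pairs and the density of the subgroups refer to all derivatives.

The approximating words are found as follows. Iterated commutators of a pair $(f,g)$ converge to the identity. From them we build words that are extremely close to the identity, but that react to a perturbation of $g$ supported in a very small ball. On that ball, the perturbed word reproduces the perturbation. It also creates unwanted copies elsewhere, and these disappear in the commutator of two such words. Conjugation by a contracting word then enlarges the small ball to a ball of fixed size. Finally, this ball must be moved over all of $M$. For that we prove that a generic pair acts minimally (Theorem~\ref{thm:minimal}), by playing the exponential growth of the free group against the much slower growth of the derivatives.

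\begin{maincor}\label{cor:two}
The least number of topological generators of $\Diff_0(M)$ is two. Every neighborhood of the identity contains a pair that freely generates a dense subgroup.
\end{maincor}

\begin{proof}
The closure of a cyclic group is abelian, and $\Diff_0(M)$ is not. A generic pair is free by Lemma~\ref{lem:generic} below, so the rest follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{maincor}\label{cor:tuples}
For every $k\geq2$, a generic $k$-tuple in $\cU^k$ topologically generates $\Diff_0(M)$. For generic $f\in\cU$, the set of $g\in\cU$ such that $(f,g)$ topologically generates $\Diff_0(M)$ is a dense $G_\delta$ subset of $\cU$.
\end{maincor}

\begin{proof}
For the first assertion, use only the first two entries. The second follows from the Kuratowski--Ulam theorem.
\end{proof}

In terms of control theory, the discrete-time system with the four moves $f^{\pm1},g^{\pm1}$ is approximately controllable on $\Diff_0(M)$, for generic $f,g\in\cU$.

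The study of topological generators of $\Diff_0(M)$ was begun by Lukatskii. He proved that finitely many suffice on compact homogeneous spaces~\cite{L75} and then on all compact manifolds~\cite{L78}, and that two suffice on spheres, real projective spaces, and tori~\cite{L77,L79}. Akhmedov~\cite{Akh} proved finite generation in the $\mathrm C^k$-topologies and suspected that two generators suffice on every closed manifold; Corollary~\ref{cor:two} confirms this. Recently, DeTurck~\cite{DeT} gave two explicit flows that generate a dense subgroup on each sphere. Jiang and Chen~\cite{JC} proved that the algebraic vector fields on any compact homogeneous space are generated by two elements, and deduced that two flows, or three diffeomorphisms, suffice there. These works construct special generators. Theorem~\ref{thm:main} shows that near the identity, on any closed manifold, generators are the rule.

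Some restriction on the pair is necessary, and a $\mathrm C^0$-neighborhood would not do if $n\geq2$. Indeed, take disjoint closed balls $A^\pm,B^\pm$ and a further point $x$ in a small coordinate ball. There is $f$, supported in the coordinate ball, such that $f^{\pm1}$ maps $A^\pm\cup B^+\cup B^-\cup\{x\}$ into the interior of $A^\pm$. Choose $g$ in the same way, with the roles of $A^\pm$ and $B^\pm$ exchanged. These conditions are open, and they confine the orbit of $x$ to the four balls and $x$ itself. For the failure of generic generation in homeomorphism groups, see~\cite{AC}. We do not know whether a $\mathrm C^1$-neighborhood suffices in Theorem~\ref{thm:main}. Our proof uses contractions, so it does not cover volume-preserving or Hamiltonian groups.

Several of our tools come from dynamics. The convergence of iterated commutators of analytic diffeomorphisms is due to Ghys~\cite{Ghys}. Rescaling such commutators by a contraction to obtain local flows is the method of Nakai~\cite{Nakai} and Loray and Rebelo~\cite{LR}. On the circle, Duminy's theorem excludes exceptional minimal sets for generators close to rotations (see~\cite{Navas}). In higher dimensions, examples of robustly minimal pairs were constructed in~\cite{HN,FNR} by means of the blenders of~\cite{BD}. Our proof of generic minimality borrows the perturbation along isolated orbit points from Kaloshin and Hunt~\cite{KH}, the use of transversality from the theory of Bernoulli convolutions~\cite{PS}, and the word ``tangle'' from Friedman~\cite{Fr}.

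Section~\ref{sec:minimal} treats minimality. Section~\ref{sec:relations} constructs the words that react to small perturbations. Section~\ref{sec:proof} combines the two and proves Theorem~\ref{thm:main}.

\xc{Notation:}
We fix a real-analytic structure on $M$ and an analytic embedding $M\subseteq\R^\nu$ (see~\cite{Hirsch}). We write $\dist$ for the induced Riemannian distance and $B(x,\rho)$ for the set of points of $M$ at Euclidean distance less than $\rho$ from $x$. Vector fields are regarded as maps from $M$ to $\R^\nu$, and $\|\cdot\|_r$ is the $\mathrm C^r$-norm. For a diffeomorphism $h$, let
\[
u_h(x):=h(x)-x\quad\mbox{and}\quad |h|_r:=\|u_h\|_r .
\]
We put $[h,h']:=hh'h^{-1}h'^{-1}$. A \emph{word} is an element of the free group on two letters. Once a pair $(f,g)$ is given, a word also denotes the corresponding diffeomorphism. A \emph{prefix} is a left segment of a spelling of the word. The letter $C$ denotes constants that may change from line to line.

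\xc{Elementary estimates:}
The identity $u_{hh'}=u_h\circ h'+u_{h'}$, the chain rule, and Gronwall's inequality give the following standard facts. The constants do not depend on the number $N$ of factors.
\begin{itemize}
\item[(E1)] For $r\geq1$, we have $|h_1\cdots h_N|_r\leq C\sum_i|h_i|_r$, where $C$ depends on $r$ and on an upper bound for the sum. If $\sigma:=\sum_i|h_i|_{r+1}\leq1$, then $\|u_{h_1\cdots h_N}-\sum_iu_{h_i}\|_r\leq C\sigma^2$.
\item[(E2)] If $\sigma:=\sum_i|h_i|_1\leq1$, then $|u_{h_1\cdots h_N}(x)-\sum_iu_{h_i}(x)|\leq C\sigma\sum_i|u_{h_i}(x)|$ for all $x\in M$.
\item[(E3)] For $h,h'$ small in $\mathrm C^{r+1}$, we have $|[h,h']|_r\leq C|h|_{r+1}|h'|_{r+1}$. Suppose that $X,X'$ are vector fields of $\mathrm C^{r+2}$-norm at most $\sigma$, and that $u_h=X+O(\delta)$ and $u_{h'}=X'+O(\delta)$ in $\mathrm C^{r+2}$, with $\sigma^2\leq\delta\leq\sigma\ll1$. Then $u_{[h',h]}=[X,X']+O(\sigma\delta)$ in $\mathrm C^r$.
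\item[(E4)] If $\tau_j\to0^+$ and $u_{h_j}/\tau_j\to Y$ in $\mathrm C^{r+1}$, then $h_j^{\lfloor1/\tau_j\rfloor}\to e^Y$ in $\mathrm C^r$. The same holds locally, on compact sets whose trajectories stay in the open set where convergence is assumed.
\end{itemize}

\section{Generic minimality}\label{sec:minimal}

A pair acts \emph{minimally} if every orbit of the group that it generates is dense in $M$. This section is devoted to the following result.

\begin{theorem}\label{thm:minimal}
There is $\kappa\in(0,1)$, depending only on the Riemannian manifold $M$, with the following property. Let $\cV$ be the open set of pairs $(f,g)$ such that $f^{\pm1}$ and $g^{\pm1}$ have Lipschitz constants less than $2^\kappa$. Then a generic pair in $\cV$ acts minimally.
\end{theorem}

We first arrange that orbits look like trees at a very fine resolution (Subsections~\ref{ssec:tangles} and~\ref{ssec:untangle}). We then find words that almost fix a given point and can be perturbed independently (Subsection~\ref{ssec:returns}). After a random perturbation, these words push every point across every barrier (Subsection~\ref{ssec:barrier}).

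\subsection{Tangles}\label{ssec:tangles}

A \emph{labeled graph} is a finite, connected, oriented graph in which each edge $e$, from $e^-$ to $e^+$, has a label $h_e\in\{f,g\}$. It is \emph{folded} if no two edges with the same label have the same origin or the same terminus. A \emph{tangle} is a folded labeled graph whose fundamental group has rank at least two. Its \emph{size} is its number of edges. A \emph{$\delta$-realization} of a labeled graph assigns to each vertex $v$ a point $x_v\in M$ so that
\[
\dist\bigl(h_e(x_{e^-}),x_{e^+}\bigr)\leq\delta\quad\mbox{for every edge }e.
\]
The pair is \emph{$(s,\delta)$-untangled} if no tangle of size at most $s$ has a $\delta$-realization.

A label-preserving map from a folded graph is locally injective, so it is injective on fundamental groups~\cite{St}. Hence every folded quotient of a tangle is a tangle.

Folding also respects realizations, for pairs in $\cV$. In a $\sigma$-realization, two edges with the same label and a common origin or terminus have their other ends within $4\sigma$ of each other. Identifying the two edges therefore gives a $13\sigma$-realization. This yields the following fact.
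\begin{itemize}
\item[(F)] Suppose that a labeled graph with at most $2s$ edges has a $\sigma$-realization. Identify any pairs of vertices whose points are within $6\sigma$ of each other, and then fold. The resulting folded graph has a $C^s\sigma$-realization.
\end{itemize}

\begin{lemma}\label{lem:generic}
For a generic pair, no tangle has a $0$-realization, and all fixed points of nontrivial words are nondegenerate. In particular, no nontrivial word is the identity.
\end{lemma}

\begin{proof}
The image of a $0$-realization of a tangle is a tangle realized by distinct points. For such a realization, the values $h_e(x_{e^-})$ can be varied independently by perturbing the pair. There are more edges than vertices, hence more equations than unknowns. The multijet transversality theorem excludes these realizations for a generic pair.

The same theorem, applied to $1$-jets, shows that generically the derivative around any cycle of distinct points has no root of unity as an eigenvalue. Now let $x$ be fixed by a nontrivial word, which we may take cyclically reduced. By the first assertion, the graph traced by $x$ contains only one cycle. The closed path of $x$ does not backtrack, so it winds around that cycle. The derivative of the word at $x$ is thus a nonzero power of the derivative around the cycle, and $1$ is not an eigenvalue.
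\end{proof}

\subsection{Removing small tangles}\label{ssec:untangle}

\xc{Random perturbations:}
Fix an integer $r\geq100$. For small $\rho>0$, choose finitely many vector fields $V_\alpha$ with the following properties. Their supports have diameter at most $\rho$ and bounded overlap, $\|V_\alpha\|_i\leq C_i\rho^{-i}$ for all $i$, and at every point some $n$ of them form a uniformly nondegenerate frame. Cutting off coordinate fields on a cover by small balls gives such a family. Put
\[
a:=\rho^{r+1},\qquad V^h_\omega:=\sum_\alpha\omega_{h,\alpha}V_\alpha,\qquad h^\omega(x):=h\bigl(\exp_x(aV_\omega^h(x))\bigr)\quad\mbox{for }h\in\{f,g\},
\]
where the variables $\omega_{h,\alpha}$ are independent and uniform on $[-1,1]$. We call $(f^\omega,g^\omega)$ the \emph{random perturbation at scale $\rho$}. It is obtained by composing $f$ and $g$ with diffeomorphisms within $C\rho$ of the identity in $\mathrm C^r$. The point $h^\omega(x)$ depends only on the variables $\omega_{h,\alpha}$ with $x\in\supp V_\alpha$, and its law has density at most $Ca^{-n}$.

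\begin{proposition}\label{prop:untangle}
For every pair in $\cV$ and every $\epsilon>0$, there are $\delta\in(0,\epsilon)$ and a pair in $\cV$, within $\epsilon$ of the given one in $\mathrm C^r$, that is $(200\log\log(1/\delta),\delta)$-untangled.
\end{proposition}

\begin{proof}
We may assume that the given pair is as in Lemma~\ref{lem:generic}. Fix an integer $m>400\log(10r)$. By nondegeneracy, there are a $\mathrm C^1$-neighborhood $\cO\subseteq\cV$ of the pair and a constant $C_0$ such that the following holds. For all pairs in $\cO$, all nontrivial words $w$ of length at most $2m$, and all $\sigma>0$,
\begin{equation}\label{eq:fixed}
\{x\mid \dist(wx,x)\leq\sigma\}\ \mbox{ is covered by $C_0$ balls of radius }\sigma .
\end{equation}
By compactness, the pair is $(2m,\delta_0)$-untangled for all small $\delta_0$.

We claim that there is a constant $C_1$ with the following property. Suppose that a pair is $(s,\delta)$-untangled, where $s\geq2m$ and $\delta\leq C_1^{-s}$, and that all its random perturbations at scale $\rho:=\delta^2$ lie in $\cO$. Then one of them is $(s+m,\delta')$-untangled, where $\delta':=\delta^{10r}$.

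The proposition follows by iterating the claim, starting from a small $\delta_0$. After $j$ steps, we have $s_j=(j+2)m$ and $\log\log(1/\delta_j)=j\log(10r)+\log\log(1/\delta_0)$, so $s_j\geq200\log\log(1/\delta_j)$ for large $j$. By (E1), all the pairs involved are within $C\delta_0^2$ of the initial one in $\mathrm C^r$.

To prove the claim, suppose that a tangle $\Delta$ of size at most $s+m$ has a $\delta'$-realization $x$ for the perturbed pair. Passing to a subgraph, we may assume that $\Delta$ has rank two and no vertex of degree one.

\xc{Step 1: almost all edges are isolated.}
Call an edge $e$ \emph{isolated} if $\dist(x_{e^-},x_{e'^-})>6\rho$ for every other edge $e'$ with the same label. The configuration $x$ is a $\rho$-realization for the unperturbed pair. Identify all pairs of vertices at distance at most $6\rho$, and fold. By (F), the resulting tangle has a $\delta$-realization, so its size exceeds $s$. Each edge that is not isolated has been identified with another edge. Hence $\Delta$ has more than $s\geq2m$ edges, and fewer than $2m$ of them are not isolated.

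\xc{Step 2: a choice of edges.}
One of the following holds:
\begin{itemize}
\item[(a)] there are two isolated edges whose removal leaves a tree;
\item[(b)] there is an isolated edge whose removal leaves a graph in which every component contains a cycle of length less than $2m$.
\end{itemize}
Indeed, if the non-isolated edges form a forest, we extend it to a spanning tree and obtain (a). Otherwise they contain a cycle. If some isolated edge does not separate $\Delta$, its removal gives (b). If every isolated edge separates $\Delta$, then all cycles consist of non-isolated edges. Removing any isolated edge then gives (b), because $\Delta$ has no vertex of degree one.

\xc{Step 3: the probability.}
Fix $\Delta$, the one or two removed edges $e_i$, and points $y_i$ of a fixed $\rho$-net with $\dist(x_{e_i^-},y_i)\leq\rho$. There are at most $C^s\rho^{-2n}$ choices. Let $I_i$ be the set of variables, for the label of $e_i$, whose fields have support within distance $\rho$ of $y_i$. By isolation, the sets $I_i$ are disjoint, and they do not affect the conditions on the other edges.

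Condition on all variables outside $\bigcup_iI_i$, and consider the pair obtained by setting those in $\bigcup_iI_i$ to zero. For this pair, $x$ is a $\delta'$-realization of the graph with the edges $e_i$ removed, and $\dist(x_{e_i^-},y_i)\leq\rho$. Among all such realizations, choose a maximal family that is $\delta'$-separated in the sup-distance. Along an edge, the position of one end determines that of the other up to $C\delta'$. So the family has at most $C^s\delta'^{-n}$ members in case (a). By~\eqref{eq:fixed}, it has at most $C_0^2C^s$ members in case (b).

Some member satisfies the conditions on the edges $e_i$ with error at most $4\delta'$. For a given member, these conditions are independent, and each has probability at most $C(\delta'/a)^n$. The total probability that $\Delta$ and $x$ exist is therefore at most
\[
C_0^2C^s\rho^{-2n}a^{-2n}\delta'^{\,n}=C_0^2C^s\delta^{n(6r-8)} .
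\]
This is less than one if $C_1$ is large, which proves the claim.
\end{proof}

\subsection{Returning words}\label{ssec:returns}

We now fix the constants
\[
\beta:=20\nu(n+1),\qquad\kappa:=1/(200\beta),\qquad J:=13n .
\]
It is essential that $\kappa$ does not depend on $r$. Consider a pair given by Proposition~\ref{prop:untangle}, with $\delta$ as small as needed below. Put
\[
\rho:=\delta^2,\quad a:=\rho^{r+1},\quad \ell:=\lceil\beta\log_2(1/a)\rceil,\quad b:=\lceil20\log\log(1/\delta)\rceil,\quad\lambda:=a^{-1/100}.
\]
For small $\delta$, the pair is $(8b,\delta)$-untangled, and
\begin{equation}\label{eq:scales}
2^b\geq\ell^{10},\qquad \max\{2^{\kappa\ell},\ \ell,\ 1/\rho\}\leq\lambda .
\end{equation}
A word is \emph{positive} if it contains no inverse letters. For a positive word $w$ of length $\ell$, let $w_{[t]}$ be the word formed by its $t$ rightmost letters. The \emph{path} of $w$ from $z$ consists of the points $w_{[t]}z$, for $0\leq t\leq\ell$.

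\begin{lemma}\label{lem:returns}
For every $z\in M$, there are positive words $w_0,\ldots,w_J$ of length $\ell$ such that:
\begin{enumerate}
\item the points $w_iz\in\R^\nu$ are within $a^3$ of each other, and so are the derivatives $D_zw_i\colon T_zM\to\R^\nu$;
\item for each $i\geq1$, there is $t_i<\ell$ such that the $t_i$-th point of the path of $w_i$ is at distance greater than $\rho$ from all other points of this path, and from the paths of $w_0,\ldots,w_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in M$, and consider the words of length at most $4b$ that move $x$ by at most $2^{2b+1}\rho$. They lie in a cyclic subgroup $Z_x$ of the free group. Otherwise, two of them would not commute. By (F), folding the wedge of the two loops would give a tangle of size at most $8b$ with a $C^b\rho$-realization, and $C^b\rho<\delta$. This has two consequences.
\begin{itemize}
\item[(i)] At most $4b+1$ positive words of length $b$ send $x$ within $\rho$ of a given point. Indeed, if $v$ and $v_0$ do, then $v_0^{-1}v$ is an element of $Z_x$ of length at most $2b$.
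\item[(ii)] At most two positive words $v$ of length $2b$ have a factorization $v=cv'$ into positive words, with $c\neq1$, such that $\dist(vx,v'x)\leq\rho$. Indeed, $v'^{-1}cv'$ is then a nontrivial element of $Z_x$. Right multiplication by it fixes the left-infinite word $\cdots ccv'$, whose last $2b$ letters form $v$. All nontrivial elements of $Z_x$ fix the same two ends of the free group, and no others.
\end{itemize}
Call $w$ \emph{simple} if, for every $t\geq2b$, the $t$-th point of its path from $z$ is at distance greater than $\rho$ from all earlier points. Choose $w$ uniformly at random. By (ii), the probability that the $t$-th point is within $\rho$ of one of the $2b$ preceding points is at most $2^{1-2b}$. By (i), the probability that it is within $\rho$ of a given point that occurs earlier still is at most $(4b+1)2^{-b}$. By~\eqref{eq:scales}, at least half of the $2^\ell$ words are simple.

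The derivatives $D_zw$ have norm at most $\lambda$. Hence the possible pairs $(wz,D_zw)$ can be divided into at most $a^{-\beta/4}$ classes of diameter at most $a^3$. Some class contains a set $\mathcal W$ of at least $2^{3\ell/4-1}$ simple words.

Let $S$ be a set of at most $J(\ell+1)$ points. Count the positive words whose paths are within $\rho$ of $S$ at all times $t\in[2b,\ell)$ divisible by $b$. By (i) and~\eqref{eq:scales}, their number is at most
\[
2^{2b}\bigl(J(\ell+1)(4b+1)\bigr)^{\ell/b}\leq2^{2b}\ell^{3\ell/b}\leq2^{2b+3\ell/10}<|\mathcal W| .
\]
Choose any $w_0\in\mathcal W$. Then choose $w_1,\ldots,w_J\in\mathcal W$ successively, taking for $S$ the union of the paths already chosen and avoiding the words just counted. Simplicity gives the remaining part of item~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimal}}\label{ssec:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
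Fix $\epsilon_0>0$ smaller than the injectivity radius. By compactness, the pairs for which every orbit meets every open Riemannian ball of radius $\epsilon_0$ form an open set. By Baire's theorem, it suffices to show that this set is dense in $\cV$. We start with a pair as in Subsection~\ref{ssec:returns} and apply the random perturbation at scale $\rho$. Since $r$ is arbitrary, it is enough to show that the perturbed pair has the desired property for some $\omega$.

Fix $z\in M$. For a positive word $w$ of length $\ell$, let $h_t$ be the letter applied at time $t$, and put
\[
L_w(\omega):=\sum_{t=0}^{\ell-1}(D_zw_{[t]})^{-1}V^{h_t}_\omega(w_{[t]}z)\in T_zM .
\]
This is linear in $\omega$, and $|L_w|\leq C\lambda^2$.

Replace the amplitude $a$ by a parameter in $[0,a]$, and regard each perturbed letter as a function of this parameter and of the point. Its second derivatives are $O(\lambda)$. The partial compositions have first derivatives $O(\lambda)$ in the point and $O(\lambda^2)$ in the parameter. So the second derivatives of the whole composition are $O(\lambda^7)$, and Taylor's formula gives
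\[
w^\omega(\exp_zv)=wz+D_zw\,\bigl(v+aL_w(\omega)\bigr)+O\bigl((a+|v|)^2\lambda^7\bigr).
\]
Apply this to the words of Lemma~\ref{lem:returns}, and write $L_i:=L_{w_i}$. Since $(w_i^\omega)^{-1}$ is $C\lambda$-Lipschitz, item~1 of the lemma gives
\begin{equation}\label{eq:translation}
(w_{i'}^\omega)^{-1}w_i^\omega(z')=\exp_z\bigl(a(L_i-L_{i'})\bigr)+O(a^2\lambda^{12})
\quad\mbox{whenever }\dist(z',z)\leq a^2,
\end{equation}
for all $i,i'\in\{0,\ldots,J\}$. Note that $a^2\lambda^{12}=o(a^{3/2})$.

Let $\zeta\in T_zM$ be a unit vector. For each $i\geq1$, the term with $t=t_i$ in $\langle\zeta,L_i\rangle$ contains a variable whose coefficient has absolute value at least $1/(C\lambda)$. By item~2, this variable occurs in no other term of $L_i$, and not in $L_0,\ldots,L_{i-1}$. Condition on all other variables and reveal these $J$ variables in order. We obtain
\[
\mathbb P\Bigl(|\langle\zeta,L_i-L_0\rangle|\leq a^{1/2}\mbox{ for all }i\Bigr)\leq(C\lambda a^{1/2})^J\leq a^{J/3}.
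\]
Let $z$ range over an $a^2$-net of $M$, and $\zeta$ over an $a^2$-net of the unit sphere in $T_zM$. There are at most $Ca^{-4n}$ choices, and $J/3>4n$. Hence, for some $\omega$, the displayed event fails for all of them.

Suppose that, for this $\omega$, some orbit closure $F$ misses an open ball of radius $\epsilon_0$. As $M$ is connected, there is $y$ with $\dist(y,F)=\epsilon_0$. Let $z'\in F$ be nearest to $y$. Choose $z$ in the net within $a^2$ of $z'$, and $\zeta$ in the net within $a^2$ of the gradient of $\dist(y,\cdot)$ at $z$. For some $i$, we have $|\langle\zeta,L_i-L_0\rangle|>a^{1/2}$. By~\eqref{eq:translation}, one of the mutually inverse maps $(w_0^\omega)^{-1}w_i^\omega$ and $(w_i^\omega)^{-1}w_0^\omega$ sends $z'$ to a point at distance at most $\epsilon_0-a^{3/2}+o(a^{3/2})$ from $y$. This point lies in $F$, which is a contradiction for small $\delta$.
\end{proof}

\section{Almost relations that detect small perturbations}\label{sec:relations}

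From now on, let $\cU:=\{h\in\Diff_0(M)\mid |h|_2<\eta\}$, where $\eta>0$ is small in terms of the embedded manifold $M$ only. In particular, $\cU\times\cU\subseteq\cV$. A pair in $\cU\times\cU$ is \emph{admissible} if it is real-analytic and no nontrivial word is the identity. Given an admissible pair, we exchange $f$ and $g$ if necessary and fix $y\in M$ with
\[
D:=|u_f(y)|\geq|u_g(y)|\quad\mbox{and}\quad D>0 .
\]

\xc{Asymptotic notation:}
We work with a sequence $\varepsilon=\varepsilon_j\to0$, an integer parameter $A$, and $\tau:=\varepsilon^A$. The index $j$ is usually suppressed, and $o(1)$ refers to $j\to\infty$ with $A$ fixed. We write $F=O^*(\tau^i)$ if, for every $r$, there is an exponent $C(r)$, \emph{independent of $A$}, such that
\[
\|F\|_r\leq\tau^i\varepsilon^{-C(r)}\quad\mbox{whenever $A\geq C(r)$ and $j$ is large in terms of $r$ and $A$.}
\]
Thus, in any fixed $\mathrm C^r$-norm, $O^*(\tau^{i+1})=o(\tau^i)$ once $A$ is large. Given a vector field $V$ and a word $W$, we write $W_\tau$ for the value of $W$ at the perturbed pair $(f,ge^{\tau V})$.

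The goal of the section is the following result.

\begin{theorem}\label{thm:detect}
Let $(f,g)$ be admissible, let $N\geq1$, and let $O\subseteq B(y,D/2)$ be a nonempty open set. There are a constant $C_0$ and sequences of numbers $\varepsilon\to0$, points $z\in O$, and words $h$, such that $h\to\id$ and $d:=|u_h(z)|\geq\varepsilon^{C_0}$, with the following property.

For every $A$, there are sequences of words $W^1,W^2$ such that, for every sequence of vector fields $V=O^*(1)$ supported in $B_*:=B(z,2Nd)$, we have $u_{h_\tau h^{-1}}=O^*(\tau)$ and
\begin{equation}\label{eq:detect}
u_{W^1_\tau}=\tau(V+Z_1)+O^*(\tau^2),\qquad u_{W^2_\tau}=\tau(h_*V+Z_2)+O^*(\tau^2).
\end{equation}
Here $Z_1,Z_2=O^*(1)$ are vector fields, and $B_*$, $\supp Z_1$, $\supp Z_2$ are pairwise disjoint for large $j$.
\end{theorem}

Before proving it, we check that it applies to enough pairs.

\begin{lemma}\label{lem:admissible}
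Admissible pairs are dense in $\cU\times\cU$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest-point retraction onto $M$, which is analytic. Let $\mathcal E$ be the Fr\'echet space of pairs $\varphi=(\varphi_1,\varphi_2)$ of entire maps $\C^\nu\to\C^\nu$ that preserve $\R^\nu$. To $\varphi$ we associate the maps $x\mapsto\pi(x+\varphi_i(x))$ of $M$, where these are defined. Polynomials are dense in $\mathrm C^\infty(M)$. So each nonempty open subset of $\cU\times\cU$ has a nonempty open preimage $\mathcal E_0$ in $\mathcal E$.

Let $w$ be a nontrivial word and $\varphi\in\mathcal E_0$. By Lemma~\ref{lem:generic}, there is $\varphi'\in\mathcal E$, as close to $\varphi$ in $\mathrm C^2(M)$ as we wish, for which $w\neq\id$. Along the segment from $\varphi$ to $\varphi'$, the point $w(x)$ depends analytically on the parameter, so $w\neq\id$ for all but finitely many parameters. Hence the open condition $w\neq\id$ is dense in $\mathcal E_0$. Baire's theorem in $\mathcal E_0$ completes the proof.
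\end{proof}

\subsection{Iterated commutators}

Define
\[
\alpha_0:=f,\quad\beta_0:=g,\qquad\alpha_{j+1}:=[\alpha_j,\beta_j],\quad\beta_{j+1}:=[\alpha_j,\beta_j^{-1}] .
\]
We call $\alpha_j^{\pm1}$ and $\beta_j^{\pm1}$ the \emph{letters of level $j$}. The words $\alpha_1$ and $\beta_1$ do not commute, so they generate a free group of rank two. By induction, every $\alpha_j$ is a nontrivial word. We spell $\alpha_j$ without cancellation, using $4^j$ letters of level $0$. Each proper prefix is then a product of at most three letters of each level below $j$.

\begin{lemma}\label{lem:commutators}
Let $(f,g)\in\cU\times\cU$, and let $e_j$ be the largest value of $|\cdot|_1$ on the letters of level $j$.
\begin{enumerate}
\item We have $\sum_je_j\leq C\eta$, and $e_j$ decays faster than any exponential.
\item Every prefix $p$ of every $\alpha_j$ satisfies $|u_p(x)|\leq4\max\{|u_f(x)|,|u_g(x)|\}$ for all $x\in M$.
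\item If the pair is real-analytic, then the displacements of the letters of all large levels extend holomorphically to one complex neighborhood of $M$, and their sup norms there are summable. Consequently, the prefixes of the words $\alpha_j$ and their inverses are bounded in every $\mathrm C^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j$ and $\mu_j$ be the largest values of $|\cdot|_0$ and $|\cdot|_2$ on the letters of level $j$. As long as $e_j$ is small,
\[
m_{j+1}\leq Ce_jm_j,\qquad\mu_{j+1}\leq C\mu_j,\qquad e_j\leq C(m_j\mu_j)^{1/2}.
\]
These follow from (E2), the chain rule, and interpolation, respectively. Hence $m_{j+1}\mu_{j+1}\leq C(m_j\mu_j)^{3/2}$, while $m_0\mu_0\leq C\eta^2$. Item~1 follows by induction.

Let $D_j(x)$ be the largest displacement of $x$ under a letter of level $j$. By (E2), $D_{j+1}(x)\leq C\eta D_j(x)$ and $D_0(x)\leq(1+C\eta)\max\{|u_f(x)|,|u_g(x)|\}$. Applying (E2) to the decomposition of a prefix gives item~2.

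For item~3, let $M_t$ be the set of points of the complexification of $M$ in $\C^\nu$ that lie within distance $t$ of $M$, for small $t$. Suppose that the letters of level $j$ extend to $M_{t_j}$ with $\|du\|\leq1$; for $j=0$, such a $t_0>0$ exists. These letters map $M_t$ into $M_{4t}$ for $t\leq t_j$. So the letters of level $j+1$ extend to $M_{t_j/C}$, with $\|du\|\leq C$. On $M$, we have $\|du\|\leq Ce_{j+1}$. Cauchy's estimates then give, for small $\sigma>0$,
\begin{equation}\label{eq:tube}
\|du\|\leq C(e_{j+1}+\sigma)\quad\mbox{and}\quad|u|\leq e_{j+1}+C\sigma t_j(e_{j+1}+\sigma)\quad\mbox{on }M_{\sigma t_j}.
\end{equation}
The first inequality allows us to take $t_{j+1}=t_j/C$ for all $j$. Since $e_j$ decays faster than $t_j$, the second shows that, for any $c>0$, there are a level and a width $t$ such that all letters of that level satisfy $|u|\leq ct$ on $M_t$.

From this level on, we argue as in~\cite{Ghys}. If the letters of one level satisfy $|u|\leq\delta\leq\sigma/10$ on $M_{t'}$, where $\sigma<t'$, then Cauchy's estimates show that the letters of the next level satisfy $|u|\leq C\delta^2/\sigma$ on $M_{t'-\sigma}$. Take successively $\sigma=t/4,t/8,\ldots$. If $c$ is small, the resulting bounds on $M_{t/2}$ are summable. The last assertion follows from C.auchy's estimates and (E1).
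\end{proof}

We also use the propagation of smallness for analytic functions. Given a complex neighborhood of $M$ and $\sigma>0$, there are $C,\vartheta>0$ such that
\begin{equation}\label{eq:remez}
\sup\nolimits_M|u|\leq C\bigl(\sup\nolimits_E|u|\bigr)^\vartheta
\end{equation}
for every holomorphic $u$ with $|u|\leq1$ on the neighborhood, and every measurable $E\subseteq M$ of volume at least $\sigma$. For a ball this is proved in~\cite{Ves}, and the statement for $M$ follows by using a finite chain of balls.

\subsection{Derivatives of words}

For a word $W$ and a vector field $V$, let $\partial W$ be the vector field $\frac{d}{d\tau}\big|_{\tau=0}W_\tau W^{-1}$. This is a Fox derivative~\cite{Fox}:
\begin{equation}\label{eq:fox}
\partial(WW')=\partial W+W_*\partial W',\qquad\partial f=0,\qquad\partial g=g_*V,\qquad\partial(g^{-1})=-V .
\end{equation}
Moving all factors $e^{\pm\tau V}$ to the left gives
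\[
W_\tau W^{-1}=\prod_pe^{\pm\tau p_*V}\quad\mbox{and}\quad\partial W=\sum_p\pm p_*V,
\]
with one prefix $p$ for each occurrence of $g^{\pm1}$ in $W$.

Call a sequence of spelled words \emph{moderate} if their lengths are $O^*(1)$, and their prefixes and the inverses of these are uniformly $O^*(1)$ as maps to $\R^\nu$. If $W$ is moderate and $V=O^*(1)$, then (E1) gives
\begin{equation}\label{eq:linearize}
\partial W=O^*(1)\quad\mbox{and}\quad u_{W_\tau W^{-1}}=\tau\,\partial W+O^*(\tau^2).
\end{equation}
Together with Taylor's formula, this gives a rule for conjugation. If $\gamma$ is moderate, $X=O^*(1)$ is a vector field, $\phi$ is a diffeomorphism, and $i\geq1$, then
\begin{equation}\label{eq:conjugate}
u_\phi=\tau^iX+O^*(\tau^{i+1})\quad\Longrightarrow\quad u_{\gamma_\tau\phi\gamma_\tau^{-1}}=\tau^i\gamma_*X+O^*(\tau^{i+1}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:detect}}

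\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Let $w:=\alpha_j$ and $\varepsilon:=|w|_0$, which is positive by admissibility. By Lemma~\ref{lem:commutators}, the length $4^j$ of $w$ is at most $1/\varepsilon$ for large $j$, and $w$ is moderate. Since $w$ is bounded in every $\mathrm C^r$, interpolation gives $|w|_r\leq C_r\varepsilon^{2/3}$. Define
\[
c_1:=f^{20},\quad c_2:=f^{40}g,\quad c_3:=f^{60},\quad c_4:=f^{80}g,\qquad S_i:=c_i^{-1}wc_i .
\]
Words of bounded length in $S_1,\ldots,S_4$ are moderate. For each $r$, they satisfy $|\cdot|_r\leq\varepsilon^{1/2}$ when $j$ is large. Here the bound on the length may depend on $A$.

\xc{Step 1: separation at a fixed scale.}
Let $\Omega_0:=B(y,D)$ and $\Omega_i:=c_i^{-1}(B(y,6D))$ for $i=1,\ldots,4$. These sets do not depend on $j$, and we claim that their closures are pairwise disjoint.

On $B(y,100D)$, we have $|u_f-u_f(y)|\leq C\eta D$ and $|u_g|\leq(1+C\eta)D$. Consider the height function
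\[
\chi(x):=\langle x-y,u_f(y)\rangle/D^2 .
\]
On that ball, $f^{-1}$ changes $\chi$ by $-1+O(\eta)$, and $g^{-1}$ changes it by at most $1+O(\eta)$. Hence $|\chi+20i|\leq8$ on $\Omega_i$, which proves the claim.

Let $V$ be supported in $\Omega_0$. By item~2 of Lemma~\ref{lem:commutators}, $\partial w$ is supported in $B(y,6D)$. By~\eqref{eq:fox},
\begin{equation}\label{eq:dS}
\partial S_i=(c_i^{-1})_*\partial w\ \mbox{ for }i=1,3,\qquad
\partial S_i=(c_i^{-1})_*\partial w+(S_i)_*V-V\ \mbox{ for }i=2,4 .
\end{equation}
The term $(c_i^{-1})_*\partial w$ is supported in $\Omega_i$. Thus, near $y$, the perturbation conjugates $S_2$ and $S_4$, and it leaves $S_1$ and $S_3$ unchanged.

\xc{Step 2: the choice of $z$ and $h$.}
By~\eqref{eq:remez}, the set where $|u_w|<\varepsilon^{C}$ has volume as small as we wish, for all large $j$, if $C$ is large. Moreover, $|u_{S_i}(z)|$ is comparable to $|u_w(c_iz)|$. So there is $C_0$ such that, for all large $j$, some $z\in O$ satisfies
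\[
|u_{S_i}(z)|\geq\varepsilon^{C_0}\quad\mbox{for }i=1,\ldots,4 .
\]
Order the four words by increasing displacement at $z$. Let $h$ be the first, and let $d$ be its displacement. These choices do not depend on $A$. As $h$ is moderate, \eqref{eq:linearize} gives $u_{h_\tau h^{-1}}=O^*(\tau)$.

Put $k:=4A$ and $K:=1000(k+N)$. If $S_i$ is the $m$-th word in our order, let $P_i:=S_i^{K^m}$ and $d_i:=|u_{P_i}(z)|$. By (E2), $d_i=(K^m+o(1))|u_{S_i}(z)|$. So $d$ is the smallest of the five numbers $d,d_1,\ldots,d_4$, and any two of them differ by a factor of at least $K/2$.

\xc{Step 3: an almost relation.}
Write $\{P_1,P_2\}=\{P,Q\}$, where $P$ has the larger displacement at $z$. Define
\[
R_0:=Q,\qquad R_{m+1}:=[R_m,P],\qquad T_m:=R_mPR_m^{-1},\qquad R:=R_k .
\]
By (E3), for each $r$ we have $|R|_r\leq\varepsilon^{k/2}=\tau^2$ when $j$ is large.

Let $V$ be as in the theorem; note that $B_*\subseteq\Omega_0$ for large $j$. We write $\equiv$ for equality up to a field that is $O^*(1)$ and is supported within distance $o(1)$ of $\Omega_1\cup\Omega_2$. By~\eqref{eq:fox} and~\eqref{eq:dS},
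\[
\partial P_1\equiv0,\qquad\partial P_2\equiv(P_2)_*V-V,\qquad
\partial R_{m+1}=\bigl(1-(T_m)_*\bigr)\partial R_m+\bigl((R_m)_*-(R_{m+1})_*\bigr)\partial P .
\]
If $P=P_1$, it follows that
\begin{equation}\label{eq:dR}
\partial R\equiv\bigl(1-(T_{k-1})_*\bigr)\cdots\bigl(1-(T_0)_*\bigr)(Q_*-1)V .
\end{equation}
If $P=P_2$, we use $\partial'W:=\partial W-(W_*V-V)$ instead. It obeys the same product rule, and it satisfies $\partial'P\equiv0$ and $\partial'Q\equiv V-Q_*V$. Since $R_*V-V=O^*(\tau^2)$, we obtain~\eqref{eq:dR} with the opposite sign and with an error $O^*(\tau^2)$.

Now expand the product in~\eqref{eq:dR} and use~\eqref{eq:linearize}. For a suitable choice of $W^1\in\{R,R^{-1}\}$, we obtain
\[
u_{W^1_\tau}=\tau(V+Z_1)+O^*(\tau^2),\quad\mbox{with }Z_1\equiv\sum_p\pm p_*V .
\]
Here $p$ ranges over the nonempty products $T_{m_1}\cdots T_{m_s}Q^e$, with $k>m_1>\cdots>m_s\geq0$ and $e\in\{0,1\}$.

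We next locate these copies of $V$. If $s=0$, then $p=Q$. If $s\geq1$, then (E2) gives
\[
u_p(z)=s\,u_P(z)+e\,u_Q(z)+o(|u_P(z)|).
\]
Moreover, $p(B_*)\subseteq B(pz,3Nd)$. Let
\[
\Sigma_i:=\{x\in M\mid d_i/2\leq|x-z|\leq(k+1)d_i\}.
\]
It follows that $\supp Z_1$ is contained in the union of $\Sigma_1$, $\Sigma_2$, and an $o(1)$-neighborhood of $\Omega_1\cup\Omega_2$.

\xc{Step 4: a second almost relation.}
The same construction with $P_3$ and $P_4$ gives a word $\widetilde W$ and a field $\widetilde Z$. The support of $\widetilde Z$ is contained in the union of $\Sigma_3$, $\Sigma_4$, and an $o(1)$-neighborhood of $\Omega_3\cup\Omega_4$. Put
\[
W^2:=h\widetilde Wh^{-1}\quad\mbox{and}\quad Z_2:=h_*\widetilde Z .
\]
Then~\eqref{eq:conjugate} gives the second formula in~\eqref{eq:detect}.

The map $h$ changes $|x-z|$ by at most $d+o(1)|x-z|$. By the choice of $K$, the five sets $B_*$, $\Sigma_1$, $\Sigma_2$, $h(\Sigma_3)$, and $h(\Sigma_4)$ are therefore pairwise disjoint. They lie in $\Omega_0$ for large $j$. Together with Step~1, this proves that $B_*$, $\supp Z_1$, and $\supp Z_2$ are pairwise disjoint.
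\end{proof}

\section{Blenders and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Theorem~\ref{thm:detect} twice. The first application creates contractions. The second uses them to pass from the small ball $B_*$ to a ball of fixed size.

\subsection{Creating a blender}

Let $\mathbb B_t$ be the open ball of radius $t$ about the origin in $\R^n$. A \emph{blender} for a pair consists of a chart of $M$ whose image contains $\overline{\mathbb B}_3$, and words $s_1,\ldots,s_N$, such that in this chart
\[
s_i(\overline{\mathbb B}_3)\subseteq\mathbb B_3,\qquad\|Ds_i\|<3/4\ \mbox{ on }\overline{\mathbb B}_3,\qquad\overline{\mathbb B}_1\subseteq\bigcup_is_i(\mathbb B_1).
\]
Its \emph{base} is the subset $B\subseteq M$ that corresponds to $\mathbb B_1$. The blender is \emph{global} if the images of $B$ under all words cover $M$. By compactness, a blender, or a global blender, remains one for all nearby pairs.

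\begin{lemma}\label{lem:blender}
The pairs that have a global blender form an open, dense subset of $\cU\times\cU$.
\end{lemma}

\begin{proof}
A blender for a minimal pair is global. By Theorem~\ref{thm:minimal} and Lemma~\ref{lem:admissible}, it thus suffices to approximate an admissible pair, in any given $\mathrm C^r$, by pairs that have a blender.

Choose $q_1,\ldots,q_N\in\overline{\mathbb B}_1$ such that the open balls of radius $1/2$ about these points cover $\overline{\mathbb B}_1$. The maps $x\mapsto x/2+q_i$ satisfy the three conditions above. They are the time-one maps of the fields $-(\log2)(x-2q_i)$, whose forward flows preserve $\overline{\mathbb B}_3$. Cut off these fields, keeping them unchanged near $\overline{\mathbb B}_3$, so that their supports lie in $\mathbb B_4$.

Apply Theorem~\ref{thm:detect} with this $N$. Use normal coordinates at $z$, rescaled so that $\mathbb B_4$ corresponds to the Riemannian ball $B'$ of radius $d/10$. Let $V_1,\ldots,V_N$ be the resulting fields, supported in $B'$. By (E2), $h^iz=z+i\,u_h(z)+o(d)$ for bounded $i$. So the sets $h^i(B')$, for $1\leq i\leq N$, are disjoint subsets of $B_*$. Put
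\[
V:=\sum_{i=1}^N(h^i)_*V_i .
\]
Since $d\geq\varepsilon^{C_0}$, we have $V=O^*(1)$. By~\eqref{eq:detect} and~\eqref{eq:conjugate}, the displacement of $\phi_i:=h_\tau^{-i}W^1_\tau h_\tau^i$ on $B'$ is $\tau V_i+O^*(\tau^2)$. The rescaling costs only a fixed power of $\varepsilon$.

Fix a large $A$. Then $ge^{\tau V}\to g$ in $\mathrm C^r$. By (E4), $\phi_i^{\lfloor1/\tau\rfloor}$ converges to $x\mapsto x/2+q_i$ in $\mathrm C^1(\overline{\mathbb B}_3)$, in the rescaled coordinates. For large $j$, these words form a blender for $(f,ge^{\tau V})$.
\end{proof}

\subsection{Approximating flows}

\begin{proposition}\label{prop:flows}
Suppose that an admissible pair has a global blender with base $B$. Let $Y_1,Y_2$ be vector fields with compact support in $B$, and let $r\geq1$. Then there are pairs that converge to the given pair in $\mathrm C^r$, and words in these pairs that converge to $e^{[Y_1,Y_2]}$ in $\mathrm C^r$.
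\end{proposition}

\begin{proof}
Choose a word $v$ with $y\in v(B)$. Apply Theorem~\ref{thm:detect} with $N=1$ and $O:=v(B)\cap B(y,D/2)$, and put $B':=B(z,d/10)$. As in the previous proof, $h^{-1}(B')$, $B'$, and $h(B')$ are disjoint subsets of $B_*$.

Since $v^{-1}z\in B$, the covering property of the blender gives, for every $m$, a word
\[
\gamma=vs_{i_1}\cdots s_{i_m}\quad\mbox{with }z\in\gamma(B).
\]
The diameter of $\gamma(B)$ is at most $C(3/4)^m$. As $d\geq\varepsilon^{C_0}$, we can achieve $\gamma(B)\subseteq B'$ with $m\leq C\log(1/\varepsilon)$, where $C$ does not depend on $A$. By the chain rule, $\gamma$ and $\gamma^{-1}$ are moderate. Define
\[
X_1:=\gamma_*Y_1,\qquad X_2:=\gamma_*Y_2,\qquad V:=X_1+(h^{-1})_*X_2 .
\]
Then $V=O^*(1)$, and both $V$ and $h_*V=h_*X_1+X_2$ are supported in $B_*$. By the disjointness of the supports, only one term survives in the following bracket:
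\[
[V+Z_1,\,h_*V+Z_2]=[V,h_*V]=[X_1,X_2]=\gamma_*[Y_1,Y_2].
\]
Let $E:=\gamma^{-1}[W^2,W^1]\gamma$. By~\eqref{eq:detect}, (E3), and~\eqref{eq:conjugate},
\[
u_{E_\tau}=\tau^2[Y_1,Y_2]+O^*(\tau^3).
\]
Fix $A$ so large that the error is $o(\tau^2)$ in $\mathrm C^{r+1}$ and that $ge^{\tau V}\to g$ in $\mathrm C^r$. By (E4), $E_\tau^{\lfloor1/\tau^2\rfloor}\to e^{[Y_1,Y_2]}$ in $\mathrm C^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an open set $\mathcal N\subseteq\Diff_0(M)$, let $\mathcal G(\mathcal N)$ be the set of pairs for which some word lies in $\mathcal N$. It is open. The topologically generating pairs form the intersection of the sets $\mathcal G(\mathcal N)$ over a countable base of nonempty open sets, so they form a $G_\delta$ set. It remains to prove that this set is dense in $\cU\times\cU$.

By Lemma~\ref{lem:blender}, every nonempty open subset of $\cU\times\cU$ contains a nonempty open set $\cO$ of pairs that share a global blender. Let $B$ be its base. Let $Y_1,Y_2$ have compact support in $B$, and let $\mathcal N$ be an open neighborhood of $e^{[Y_1,Y_2]}$. By Lemma~\ref{lem:admissible} and Proposition~\ref{prop:flows}, $\mathcal G(\mathcal N)\cap\cO$ is dense in $\cO$. Apply Baire's theorem to all members $\mathcal N$ of the countable base that contain a diffeomorphism of this form. We obtain a pair in $\cO$ such that the closure $H$ of its group contains $e^{[Y_1,Y_2]}$ for all such $Y_1$ and $Y_2$.

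Let $\mathfrak h$ be the set of vector fields whose flows lie in $H$. It is invariant under $H$, and it is a vector space by Trotter's formula, a special case of (E4). Rescaling $Y_1$ shows that $\mathfrak h$ contains all the brackets $[Y_1,Y_2]$. In coordinates on $B$, for compactly supported functions $\varphi$ and $\psi$,
\[
[\varphi\partial_i,\,x_i\psi\partial_i]-[x_i\varphi\partial_i,\,\psi\partial_i]=2\varphi\psi\,\partial_i .
\]
Hence $\mathfrak h$ contains every vector field with compact support in $B$. The images of $B$ under $H$ cover $M$, so a partition of unity shows that $\mathfrak h$ contains every vector field on $M$.

The flows of all vector fields generate a nontrivial normal subgroup of $\Diff_0(M)$, and $\Diff_0(M)$ is simple~\cite{Th}. Therefore $H=\Diff_0(M)$.
\end{proof}

\end{document}
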